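\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact Probability of Faithful Teleportation through High-Dimensional Partially Entangled Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When an $N$-level state is teleported through a partially entangled channel by one von Neumann measurement and a unitary correction, each faithful outcome has probability $p=(\mathrm{Tr}\,\rho_q^{-1})^{-1}$, where $\rho_q$ is the reduced density matrix of the channel. The largest possible number $\eta$ of faithful outcomes is two for $N=2$. We prove the exact formula $\eta=\lfloor Nq_0/p\rfloor$, with $q_0$ the smallest eigenvalue of $\rho_q$, under explicit conditions on the spectrum. The formula holds for sufficiently many copies of every partially entangled channel, and for a random channel with probability tending to one as $N\to\infty$. The success probability is then within $p$ of the optimum over all protocols, with no auxiliary particle. The proof constructs the measurement, and it also determines the exact alphabet size of deterministic dense coding for the corresponding states. A new upper bound shows that the formula can fail by more than $N/4$ outcomes close to maximal entanglement.
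\begin{description}
\item[PACS numbers] 03.65.Ud, 03.67.-a, 03.67.Hk
\end{description}
\end{abstract}
\maketitle

\section{\label{intro}Introduction}

Entanglement allows an unknown quantum state to be transferred without moving the particle that carries it~\cite{Bennett93}. Alice measures the input particle C jointly with her half A of an entangled pair and tells Bob the outcome. Bob then applies a unitary operation to his half B. If all three particles have dimension $N$ and the pair, called the quantum channel, is maximally entangled, each of the $N^2$ outcomes reproduces the input.

Real sources deliver partially entangled pairs. Let $\rho_q$ be the reduced density matrix of such a pair and $q_0$ its smallest eigenvalue. A filter or a generalized measurement gives faithful teleportation with probability $Nq_0$~\cite{Son01}, and no protocol does better~\cite{Vidal99}. These operations are normally realized with an auxiliary particle. Probabilistic teleportation keeps the steps of the original protocol and accepts only those outcomes that match the channel~\cite{Kurucz01,Agrawal02}. Yang~\cite{Yang16} wrote the matching condition as $\rho_m\rho_q=pI$, where $\rho_m$ is the reduced density matrix of the measurement vector and $p=(\mathrm{Tr}\,\rho_q^{-1})^{-1}$ is its probability. He asked for the largest number $\eta$ of matching vectors in one basis, and proved $\eta\le2$ for partially entangled qubits. For general $N$, Pati and Agrawal~\cite{Pati06} found $N$ such vectors.

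As we explain below, the same count arises in deterministic dense coding, where more is known. Mozes, Oppenheim and Reznik~\cite{Mozes05} mapped it numerically for $N=3$ and gave constructions for special states. Wu \emph{et al.}~\cite{Wu06} proved a bound which, in our notation, reads $\eta\le Nq_0/p$. Bourdon \emph{et al.}~\cite{Bourdon08} attained this bound with $N+2$ and with $2N-1$ messages for particular states. It is not always attained~\cite{Ji06,Bourdon08,Gerjuoy08}. In particular, Beran and Cohen~\cite{Beran08} computed the phase diagram for $N=4$ and proved that equality fails for certain degenerate spectra. These works leave $\eta$ undetermined for a typical channel of large dimension, and for many copies of a given channel.

This article determines $\eta$ exactly in both situations. We prove that
\begin{equation}
\label{formula}
\eta=\lfloor Nq_0/p\rfloor ,\qquad p_{max}=p\,\lfloor Nq_0/p\rfloor
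\end{equation}
for a class of channels defined by a few inequalities on the spectrum, where $p_{max}$ is the largest total probability of faithful teleportation. No eigenvalue has to vanish or to be rational, and $N$ need not have any special factorization.

Section~\ref{conditions} reduces the problem to a count of unitary matrices and derives upper bounds. Section~\ref{construction} develops a way to build such matrices, and Section~\ref{main} uses it to prove the main theorem. Section~\ref{channels} treats many-copy and random channels. Examples and a discussion follow.

\section{\label{conditions}Conditions for faithful teleportation}

Write the channel in Schmidt form,
\begin{equation}
|\Psi\rangle_{AB}=\sum_{j=0}^{N-1}\sqrt{q_j}\,|j\rangle_A|j\rangle_B,\quad 0<q_0\le\dots\le q_{N-1}.
\end{equation}
Define $\Lambda=p\rho_q^{-1}$. Its eigenvalues $\lambda_j=p/q_j$, which we call \emph{weights}, satisfy $\lambda_0\ge\dots\ge\lambda_{N-1}$ and $\sum_j\lambda_j=1$. Note that $N/\lambda_0=Nq_0/p$.

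If Alice finds the vector $\sum_{ik}(D_t)_{ik}|i\rangle_A|k\rangle_C$, an input $|\psi\rangle$ leaves Bob with the unnormalized state $\rho_q^{1/2}D_t^*|\psi\rangle$. The outcome is faithful exactly when $U_t\rho_q^{1/2}D_t^*$ is a nonzero multiple of $I$ for some unitary $U_t$. After normalizing $D_t$ and absorbing a phase into $U_t$, this says
\begin{equation}
\label{matching}
D_t^*=\Lambda^{1/2}U_t^\dagger ,
\end{equation}
and the outcome has probability $p$. This is the condition of Refs.~\cite{Kurucz01,Yang16}. The vectors (\ref{matching}) are orthonormal exactly when
\begin{equation}
\label{orth}
\mathrm{Tr}(\Lambda U_t^\dagger U_{t'})=\delta_{tt'} .
\end{equation}
Any orthonormal set extends to a basis. Hence $\eta$ is the largest number of unitary matrices satisfying Eq.~(\ref{orth}), and $p_{max}=\eta p$.

Equation~(\ref{orth}) is also the condition for dense coding with a state whose reduced density matrix is $\Lambda$~\cite{Mozes05}. Teleportation through $\rho_q$ thus corresponds to dense coding with the normalized \emph{inverse} of $\rho_q$. For maximal entanglement this is Werner's correspondence~\cite{Werner01}.

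\begin{theorem}
\label{upper}
If $K$ unitary matrices satisfy Eq.~(\ref{orth}), then $K\le N/\lambda_0$ and
\begin{equation}
\label{second}
N/\lambda_{N-1}-K\le (N^2-K)\,(\mathrm{Tr}\,\Lambda^{-1}-K).
\end{equation}
\end{theorem}
The first inequality is that of Ref.~\cite{Wu06}. The second extends an argument given for $K=N^2-1$ in Ref.~\cite{Gerjuoy08}.

To prove both, complete the matrices $U_t\Lambda^{1/2}$ to a Hilbert--Schmidt orthonormal basis by adding $X_1,\dots,X_r$, where $r=N^2-K$. Every such basis $\{B_a\}$ obeys $\sum_aB_a^\dagger B_a=NI$ and $\sum_aB_aYB_a^\dagger=(\mathrm{Tr}\,Y)I$. Taking $Y=\Lambda^{-1}$ gives
\begin{equation*}
\sum_kX_k^\dagger X_k=NI-K\Lambda,\qquad
\sum_kX_k\Lambda^{-1}X_k^\dagger=cI,
\end{equation*}
with $c=\mathrm{Tr}\,\Lambda^{-1}-K$. The first sum is positive semidefinite, so $K\lambda_0\le N$. The operator $\lambda_j^{-1}\sum_kX_k|j\rangle\langle j|X_k^\dagger$ has rank at most $r$ and trace $N/\lambda_j-K$, and it is bounded by $cI$. Hence $N/\lambda_j-K\le rc$, which proves the theorem.

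For $K=N^2-1$, inequality (\ref{second}) forces all weights to be equal. This recovers the result of Ref.~\cite{Ji06} and, for $N=2$, Yang's bound $\eta\le2$.

\section{\label{construction}Construction of the unitary operations}

Fix an integer $K$ and put $\omega=e^{2\pi i/K}$. We assign to column $j$ the \emph{load} $\ell_j=K\lambda_j$, so that the loads sum to $K$. The idea is to make every entry of $U_t$ a constant times a power of $\omega^t$. Orthogonality then becomes the problem of spreading the loads evenly over the $K$ frequencies. Unitary matrix polynomials of this kind are familiar from filter banks~\cite{Vaidyanathan93}.

Partition the $N$ coordinates into \emph{cells}. In a cell of size $w$, with coordinates $r=0,\dots,w-1$, define $w$ vectors called \emph{tiles},
\begin{equation}
\tau_s(t)=\frac{1}{\sqrt w}\sum_{r=0}^{w-1}e^{2\pi isr/w}\omega^{rt}|r\rangle,\quad 0\le s<w.
\end{equation}
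For each $t$ the $N$ tiles form an orthonormal basis. Also partition the frequencies $0,\dots,K-1$ into intervals called \emph{slots}.

A \emph{packet} consists of $k$ loads, $k$ tiles $\tau_1,\dots,\tau_k$ taken from distinct cells, a $k\times k$ unitary matrix $S$, integer positions $a_i$ for the tiles, and integer shifts $b_j$ for the loads. It defines the columns
\begin{equation}
\label{columns}
u_j(t)=\sum_{i=1}^kS_{ij}\,\omega^{(a_i+b_j)t}\,\tau_i(t).
\end{equation}
Let $w_i$ be the size of the cell of $\tau_i$. Whenever $S_{ij}\ne0$, we require the interval $[a_i+b_j,a_i+b_j+w_i)$ to be a slot, and we say that the packet \emph{deposits} $\ell_j|S_{ij}|^2$ there. Several tiles may deposit on the same slot. The \emph{vacancy} of a slot is its length minus the total deposited on it. A slot is \emph{full} if its vacancy is zero.

\begin{lemma}
\label{packets}
If every load and every tile belongs to exactly one packet, and every slot is full, then the matrices $U_t$ with columns $u_j(t)$, $t=0,\dots,K-1$, are unitary and satisfy Eq.~(\ref{orth}).
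\end{lemma}
The columns of a packet are an orthonormal basis for the span of its tiles, so $U_t$ is unitary. Since the tiles of a packet have disjoint supports,
\begin{equation*}
\langle u_j(t)|u_j(t')\rangle=\sum_i\frac{|S_{ij}|^2}{w_i}\sum_{r=0}^{w_i-1}\omega^{(a_i+b_j+r)(t'-t)} .
\end{equation*}
Multiply by $\ell_j$ and sum over $j$. Each frequency $f$ acquires the total deposit on its slot divided by the length of that slot, which is one. Thus $K\,\mathrm{Tr}(\Lambda U_t^\dagger U_{t'})=\sum_f\omega^{f(t'-t)}=K\delta_{tt'}$.

Fix $\epsilon>0$ and call a load \emph{light} if it is at most $\epsilon$. The rows of $S$ are unit vectors, so the light loads of a packet together deposit at most $\epsilon$ through any one tile.

\begin{lemma}
\label{horn}
Take $k$ loads, of which at most one is not light, and numbers $y_1,\dots,y_k\ge\epsilon$ with the same sum. Then there is a unitary $S$ with $\sum_j\ell_j|S_{ij}|^2=y_i$ for all $i$.
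\end{lemma}
For $r<k$, the $r$ smallest loads sum to at most $r\epsilon$, and the $r$ smallest $y_i$ sum to at least $r\epsilon$. The loads therefore majorize $y$. Horn's theorem~\cite{Horn54} states that any vector majorized by a given spectrum is the diagonal of a Hermitian matrix with that spectrum, which is the claim. With all shifts zero, such a packet deposits $y_i$ through its $i$th tile.

The next lemma fills slots one after another, in the spirit of the spectral tetris construction of tight frames~\cite{Casazza11}. The added difficulty is that each time a column is split between two slots, a complementary column must be placed as well.

\begin{lemma}
\label{sweep}
Consider a run of consecutive slots of length $w\ge100\epsilon$, each already carrying at most $\epsilon$. Take a set of loads, each at most $\ell$, with sum $P$. Suppose that the set has at least as many light loads as the run has slots, and that the run has total vacancy at least $P+3w$. Then the set can be arranged into packets of at most $3+\ell/(w-3\epsilon)$ tiles each, depositing only within the run, so that three slots keep a vacancy of at least $w/5$ and every other slot is either full or receives nothing.
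\end{lemma}
Let $c_i$ be the initial vacancy of slot $i$. Let $r\ge0$ be the least integer for which $R=P-c_1-\dots-c_r\le3w/2$. Either $r=0$ or $R>w/2$, and at least three slots follow slot $r$. If $R<w/4$, then $r=0$, and we put each load on slot 1 as a one-tile packet.

Otherwise give slot $i$ the quota $c_i$ for $i\le r$, give slot $r+1$ the quota $R/2$, and give slot $r+2$ an unlimited quota. Set aside $r+1$ light loads as \emph{partners}, and call the other loads \emph{active}. A pointer starts at slot 1. Each active load in turn opens a packet whose first tile is positioned at the pointer. If the unplaced part of the load fits in the unused quota of the current slot, it is deposited there and the packet ends. If not, it deposits exactly the unused quota, a partner joins the packet, and the pointer moves to the next slot, where the packet gets its next tile.

To realize this by a matrix $S$, let $e_1,\dots,e_k$ be the standard basis and put
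\begin{equation*}
v_k=e_k,\qquad v_i=\cos\theta_i\,e_i+\sin\theta_i\,v_{i+1},
\end{equation*}
where $\cos^2\theta_i$ is the fraction of the unplaced part that is deposited through tile $i$. The active load gets the column $v_1$ and shift 0. The $i$th partner gets the column $-\sin\theta_i\,e_i+\cos\theta_i\,v_{i+1}$ and shift $w$. These $k$ columns are orthonormal.

Partners deposit one slot ahead of their tiles, and these deposits count against the quotas. Row $i$ of $S$ involves only the angles and partners with index at most $i$. Hence the partner deposit on a slot is already determined when the pointer arrives there. It comes from at most two packets, the one that entered the preceding slot and the one that left it. It is therefore at most $2\epsilon$, which is less than every quota, so the procedure is well defined.

The pointer does reach slot $r+2$. Suppose the active loads ran out at slot $i\le r+1$. The amount deposited would be at most the first $i$ quotas plus $2\epsilon$. The $r+2-i$ unused partners would sum to at most the remaining finite quotas plus $\epsilon$. This would give $P\le P-R/2+3\epsilon$, contradicting $R\ge w/4$.

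All partners are therefore used, and slots $1,\dots,r$ are full. Slot $r+1$ receives $R/2\le3w/4$, and slots $r+2$ and $r+3$ together receive the same amount. Each of these three keeps a vacancy of at least $w/4-\epsilon\ge w/5$. Finally, an active load deposits at least $w-3\epsilon$ on each of its slots, except possibly its first, its last, and slot $r+1$. This bounds the number of tiles and proves the lemma.

\section{\label{main}Exact counting and the main results}

\begin{theorem}
\label{exact}
Let $0<\delta\le1/2$, and let $h$ be the number of weights larger than $(1-\delta)\lambda_0$. Suppose that at least $2h$ weights lie in $[\delta\lambda_0,(1-\delta)\lambda_0]$ and that
\begin{equation}
\label{hyp}
N\lambda_0\ge10^6\,\delta^{-2}.
\end{equation}
(a) If $h\lambda_0\le1/3$, then $\eta=\lfloor N/\lambda_0\rfloor$. That is, Eq.~(\ref{formula}) holds.

\noindent(b) If $h=1$ and $\lambda_0>1/3$, then
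\begin{equation}
\lfloor N/(\lambda_0+\gamma)\rfloor\le\eta\le\lfloor N/\lambda_0\rfloor ,
\end{equation}
where $\gamma$ is the sum of the $\lfloor600/\delta\rfloor$ smallest weights.
\end{theorem}
Since $\gamma\le600/(\delta N)$, the two sides in (b) differ by at most $1+5400/\delta$, whatever the dimension.

The upper bounds follow from Theorem~\ref{upper}. For the lower bounds, put $K=\lfloor N/\lambda_0\rfloor$ in case (a) and $K=\lfloor N/(\lambda_0+\gamma)\rfloor$ in case (b). We shall meet the conditions of Lemma~\ref{packets}. The $h$ largest loads get slots of their own, most other loads are placed by Lemma~\ref{sweep}, and $2h$ loads of intermediate size fill what remains. Two exceptional cell sizes absorb the remainders of $N$ and $K$ modulo the main cell size.

\emph{Step 1: the cells.} Take $\epsilon=2K/N$, so that at least half of the loads are light. Choose an odd integer $L$ with $\delta N/600\le L\le\delta N/500$. By Eq.~(\ref{hyp}), $L\ge1600/(\delta\lambda_0)$. Both $\epsilon$ and $h$ are at most $2/\lambda_0$, so
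\begin{equation}
\label{small}
\epsilon,\,h\le\frac{\delta L}{500}\le\frac{L}{1000},\qquad L\le\frac{N}{1000}.
\end{equation}
In case (a), $\ell_0>N-1$. In case (b), $\ell_0>N-1-K\gamma$ and $K\gamma\le600/(\delta\lambda_0)\le3L/8$. In both cases $N-L/2\le\ell_0\le N$. Consequently
\begin{equation}
\label{middle}
\ell_j\ge499L\ \ (j<3h),\qquad \ell_j\le(1-\delta)N\ \ (j\ge h).
\end{equation}

Since $L$ is odd, there is an integer $T\in[3L,4L)$ with $8T\equiv N\pmod L$. Put $n=(N-8T)/L$, so that $N/L-32<n\le N/L-24$. We use $n$ \emph{main} cells of size $L$, eight cells of size $L_1$, and eight cells of size $L_2$, where $L_1+L_2=T$. The integer $L_2\in[L,2L)$ is fixed in Step 3. Tiles and slots of sizes $L_1$ and $L_2$ are called \emph{special}, of types 1 and 2. We treat the three types as distinct even if two sizes coincide.

Equation~(\ref{small}) gives $(n+15)\epsilon\le\delta N/500$, and hence
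\begin{equation}
\label{room}
\frac{(1-\delta)N+(n+15)\epsilon}{L-3\epsilon}\le(1-0.99\delta)\frac NL\le n-9 .
\end{equation}

\emph{Step 2: dividing the loads.} Each $\ell_j$ with $j<h$ heads a \emph{top packet}. It has eight special tiles of each type, $n_j$ main tiles, and $n_j+15$ light loads. In case (a), put $m_j=\ell_j$ and $n_j=\lceil(m_j-8T)/L\rceil$, so that $1\le n_j\le n$. In case (b), put $n_0=n$, use the $n+15$ smallest loads, and let $m_0$ be the total load of the packet. Since $n+15\le600/\delta$, we then have $N-L/2\le m_0\le N$. In both cases
\begin{equation*}
x_j=8T+n_jL-m_j\in[0,L),
\end{equation*}
and $x_0\le L/2$ in case (b).

Each of $\ell_h,\dots,\ell_{3h-1}$ heads a \emph{closing packet}, with one tile from every cell and $n+15$ light loads.

Next reserve $8T-48h$ light loads, with mean $\bar\ell\le\epsilon$. Order them so that the sum of the first $k$ is always within $\epsilon$ of $k\bar\ell$. This is done by taking next a load at most $\bar\ell$ if the running sum is at least $k\bar\ell$, and a load at least $\bar\ell$ otherwise. The first $8(L_1-3h)$ of them form pool 1, and the other $8(L_2-3h)$ form pool 2. Their sums satisfy
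\begin{equation}
\label{pools}
|P_c-8(L_c-3h)\bar\ell\,|\le\epsilon,\qquad c=1,2 .
\end{equation}
All remaining loads form pool 0, with sum $P_0$. We have used at most $3hN/L+32L\le0.04N$ light loads, so pool 0 contains at least $0.46N$ of them.

\emph{Step 3: the slots.} Let $M=\lceil8\bar\ell+0.01\rceil$. Divide the frequencies into six consecutive zones:
\begin{itemize}
\item[$Z_1$:] $h$ groups, each with eight special slots of each type;
\item[$Z_2$:] for each $j<h$, a stretch of $n_j+3$ main slots, that is, slots of length $L$;
\item[$Z_3$:] a translate of $Z_1$;
\item[$Z_4$:] a run of main slots;
\item[$Z_5$:] a run of $M+3$ slots of length $L_1$;
\item[$Z_6$:] a run of $M+4$ slots of length $L_2$.
\end{itemize}
The special slots have total length $(16h+M+3)T+L_2$. Neither $T$ nor $M$ depends on $L_2$. We can therefore choose $L_2\in[L,2L)$ to make this length congruent to $K$ modulo $L$. The length left for $Z_4$ is then a multiple of $L$. We now check that it is large enough.

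By Eqs.~(\ref{small}) and (\ref{pools}),
\begin{equation}
\label{slack}
3L_c\le|Z_{4+c}|-P_c<(5+h)L_c,\qquad c=1,2 .
\end{equation}
Let $G\ge998hL$ be the total load of the closing packets. Let $E$ be the sum of the light loads of the top packets in case (a), and $E=0$ in case (b). Then
\begin{equation*}
K=\sum_jm_j+E+G+P_0+P_1+P_2 .
\end{equation*}
We have $|Z_1|+|Z_2|\le\sum_jm_j+4hL$ and $|Z_3|\le32hL$. Equation~(\ref{slack}) gives $|Z_5|+|Z_6|\le P_1+P_2+24hL$. Therefore
\begin{equation}
\label{zfour}
|Z_4|\ge E+P_0+G-60hL\ge E+P_0+3L .
\end{equation}
In case (a) we also have $K\ge3hN$, and so
\begin{align*}
|Z_1|+|Z_2|&\le h(N+3L)\le0.34K,\\
|Z_5|+|Z_6|&\le4L(8\epsilon+6)\le0.1K .
\end{align*}
Since $|Z_3|=|Z_1|$, it follows that $|Z_4|\ge|Z_2|$ in that case.

\emph{Step 4: top packets and pools.} Position the tiles of top packet $j$ on the $j$th group of $Z_1$ and on the first $n_j$ slots of the $j$th stretch of $Z_2$. Call the last of these slots $\sigma_j$. We fill all of them, except that $\sigma_j$ keeps the vacancy $x_j$. This takes exactly the amount $m_j$.

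In case (b), Lemma~\ref{horn} does this with all shifts zero. In case (a), choose the first column of $S$ so that $\ell_j$ alone makes these deposits, with shift zero. Complete $S$ to a unitary matrix in any way, and give the light loads the shift $|Z_1|+|Z_2|$. This shift carries the slots of $Z_1$ and $Z_2$ to distinct slots of $Z_3$ and $Z_4$, each of which receives at most $\epsilon$.

Now apply Lemma~\ref{sweep} to pools 0, 1 and 2 in the runs $Z_4$, $Z_5$ and $Z_6$. The vacancies suffice by Eqs.~(\ref{slack}) and (\ref{zfour}). There are enough light loads, because $Z_4$ has at most $K/L\le N/2000$ slots, and the other two runs have at most $8\epsilon+6\le8(L_c-3h)$ slots each. The packets of pools 1 and 2 have at most three tiles. Those of pool 0 have at most $n$ tiles, by Eqs.~(\ref{middle}) and (\ref{room}).

\emph{Step 5: closing packets.} The total vacancy is now exactly $G$. By Eq.~(\ref{slack}), each of $Z_5$ and $Z_6$ has at most $4+h$ untouched slots, and hence at most $7+h\le8h$ slots that are not full. Including $Z_3$, between $8h$ and $16h$ special slots of each type are not full, and each has vacancy at least $L/5$. Distribute them so that every closing packet gets between one and eight slots of each type. Subdivide these vacancies so that each packet has exactly eight amounts of each type, all at least $\epsilon$.

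The vacancy $x_j$ may be smaller than $\epsilon$, so it needs separate treatment. For each $j<h$, choose a different closing packet. Position two of its main tiles on $\sigma_j$ and on the next slot, and let $e,e'$ be the corresponding standard basis vectors. Put
\begin{equation*}
v=\frac{\sqrt{x_j}\,e+\sqrt L\,e'}{\sqrt{x_j+L}},\qquad
v^\perp=\frac{\sqrt L\,e-\sqrt{x_j}\,e'}{\sqrt{x_j+L}} .
\end{equation*}
Give one light load the column $v^\perp$ and the shift $2L$. It deposits at most $\epsilon$ on the last two slots of the stretch. Assign to $v$ the amount $x_j+L$. When deposited with shift zero, this amount fills $\sigma_j$ and the next slot exactly.

List all other main slots that are not full. Each has vacancy at least $L-\epsilon$, apart from three that have at least $L/5$. Every closing packet still has at least $460L$ to deposit, and these amounts sum to the total vacancy of the list. Lay the vacancies end to end and cut them into $2h$ consecutive pieces of the required sizes.

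We modify each cut to avoid very small portions. Choose two adjacent slots of the list whose union contains the cut at distance at least $L/10$ from both ends. Share each of these two slots between the two packets, in the ratio in which the cut divides the union. The totals are unchanged, and every portion is now at least $L/100\ge\epsilon$.

A packet has at most four shared portions and at most three other portions smaller than $L-\epsilon$. By Eq.~(\ref{room}) it has at most $n-2$ portions in all. A portion $y\ge\epsilon$ can be subdivided into any number of amounts up to $\lfloor y/\epsilon\rfloor\ge y/(2\epsilon)$, each at least $\epsilon$. Since $460L/(2\epsilon)\ge n$, we can give each packet exactly one amount for each of its remaining main tiles.

Position each tile on the slot its amount belongs to, and apply Lemma~\ref{horn} with shifts zero. For the $h$ packets that contain $v^\perp$, apply it in the orthonormal basis formed by $v$ and the standard vectors other than $e,e'$. These vectors have disjoint supports, so the deposits are as assigned. Every slot is now full.

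\emph{Step 6: handing out the tiles.} So far we have specified only the type of each tile. The packets call for $24h+8(L_c-3h)=8L_c$ special tiles of type $c$. They call for $N$ tiles in all, and hence for $nL$ main tiles. These are exactly the numbers available. No packet needs more tiles of a type than there are cells of that type. List the tiles of each type by cycling through its cells, and give each packet consecutive tiles from the list. The tiles of each packet then lie in distinct cells. Lemma~\ref{packets} yields $K$ unitary matrices satisfying Eq.~(\ref{orth}), which proves Theorem~\ref{exact}.

\section{\label{channels}Many-copy and random quantum channels}

Suppose Alice and Bob use $k$ copies of a channel to teleport $k$ particles, with one joint von Neumann measurement and one joint unitary correction.

\begin{corollary}
\label{copies}
For every partially entangled channel and all sufficiently large $k$, the channel $\rho_q^{\otimes k}$ has
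\begin{equation}
\eta=\lfloor(Nq_0/p)^k\rfloor,\qquad p_{max}=p^k\lfloor(Nq_0/p)^k\rfloor ,
\end{equation}
where $N$, $q_0$ and $p$ refer to one copy.
\end{corollary}
Let $\lambda_0$ have multiplicity $\mu$, and let $\theta\lambda_0$ be the next distinct weight, with $0<\theta<1$. Take $\delta=\min(\theta,1-\theta)$. For $k$ copies the largest weight is $\lambda_0^k$, and $h=\mu^k$. The weight $\theta\lambda_0^k$ occurs at least $k\mu^{k-1}$ times, which is at least $2h$ once $k\ge2\mu$. The weights are not all equal, so $N\lambda_0>1$ and $\mu\lambda_0<1$. Theorem~\ref{exact}(a) therefore applies as soon as $k\ge2\mu$, $(N\lambda_0)^k\ge10^6\delta^{-2}$ and $(\mu\lambda_0)^k\le1/3$.

\begin{corollary}
\label{random}
For a channel drawn from the unitarily invariant measure on the pure states of $\mathbb C^N\otimes\mathbb C^N$, Eq.~(\ref{formula}) holds with probability tending to one as $N\to\infty$.
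\end{corollary}
The $q_j$ are proportional to the eigenvalues $\xi_0<\dots<\xi_{N-1}$ of $YY^\dagger$, where $Y$ is an $N\times N$ matrix of independent standard complex Gaussians. Their joint density is proportional to $e^{-\sum\xi_j}\prod_{i<j}(\xi_i-\xi_j)^2$~\cite{Zyczkowski01}. We use four facts.

(i) The triple $(N\xi_0,N\xi_1,N\xi_2)$ converges in law to the three smallest points of the Bessel process, which are almost surely positive and distinct~\cite{Forrester93}.

(ii) With probability tending to one, a fixed positive fraction of the $\xi_j$ exceed $N$, by the Marchenko--Pastur law~\cite{Marchenko67}.

(iii) The form of the density shows that $\xi_0$ is exponential with mean $1/N$ and is independent of the differences $y_j=\xi_j-\xi_0$.

(iv) With probability tending to one, $\sum_j\xi_j^{-1}\le N\ln^2N$. Indeed, $\sum_j\xi_j^{-1}=\sum_id_i^{-2}$, where $d_i$ is the distance of row $i$ of $Y$ from the span of the other rows. Each $d_i^2$ is exponential with mean one. All of them exceed $N^{-2}$ with probability at least $1-1/N$, and the mean of $\min(d_i^{-2},N^2)$ is at most $1+2\ln N$. Markov's inequality gives the claim.

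Fix $\alpha>0$. By (i) there are constants $B$ and $\delta\le1/2$ such that, for large $N$ and with probability at least $1-\alpha$,
\begin{gather*}
N\xi_0\le B,\qquad 1/B\le Ny_1\le B,\\
\delta\le\xi_0/\xi_2\le\xi_0/\xi_1\le1-\delta .
\end{gather*}
Since $\lambda_j/\lambda_0=\xi_0/\xi_j$, we then have $h=1$ and two weights in the required interval. By (iv), $1/\lambda_0\le B\ln^2N$, so Eq.~(\ref{hyp}) holds for large $N$. If $\lambda_0\le1/3$, part (a) of the theorem applies.

If $\lambda_0>1/3$, fact (ii) gives $\gamma/\lambda_0\le600B/(\delta N^2)$. Hence $N\gamma/\lambda_0^2\le\kappa$, where $\kappa=1800B/(\delta N)$. The two sides in part (b) therefore agree unless the fractional part of
\begin{equation*}
F=\frac N{\lambda_0}=N+N\sum_{j\ge1}\frac{\xi_0}{\xi_0+y_j}
\end{equation*}
is less than $\kappa$.

To bound the probability of this event, fix the $y_j$. On $0\le\xi_0\le B/N$, the function $F$ starts at the integer $N$, is concave, and has slope at least $N^2/(4B^3)$. Consider an interval of $\xi_0$ on which $F$ rises from one integer to the next. By concavity, the exceptional values occupy at most a fraction $\kappa$ of it. In the final incomplete interval they occupy a length at most $4B^3\kappa/N^2$. By (iii) the density of $\xi_0$ is at most $N$, so the exceptional probability is at most $\kappa(B+4B^3/N)$, which tends to zero. Since $\alpha$ was arbitrary, the corollary follows.

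\section{\label{examples}Operational Examples}

To apply the theory, one computes $p$ and the weights $p/q_j$ and checks the conditions of Theorem~\ref{exact}. Equation~(\ref{columns}) then gives Bob's operations, and Eq.~(\ref{matching}) gives Alice's measurement vectors.

Consider first the channel $0.6|00\rangle+0.8|11\rangle$, which also serves as an example in Ref.~\cite{Yang16}. Here $p=0.2304$ and $\lambda_0=0.64$. Using $k$ copies one at a time gives $2^k$ outcomes in which all $k$ qubits are teleported, with total probability $0.4608^k$. Corollary~\ref{copies} applies with $\delta=7/16$ for every $k\ge63$, and gives
\begin{equation}
\eta=\lfloor(25/8)^k\rfloor,\qquad 0.72^k-0.2304^k<p_{max}\le0.72^k .
\end{equation}
The value $0.72^k$ is the optimum over all protocols.

Next take a two-mode squeezed state truncated to $N$ levels, with successive Schmidt probabilities in the ratio $3/4$. Then $\lambda_j=\lambda_0(3/4)^j$ and $1/\lambda_0=4[1-(3/4)^N]$. With $\delta=1/4$ we have $h=1$, and Theorem~\ref{exact}(a) gives $\eta=4N-1$ for all $N\ge6.4\times10^7$. The construction of Ref.~\cite{Pati06} gives $N$ outcomes.

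Finally, let $(q_0,\dots,q_{N-1})\propto(1,\dots,1,2)$, a channel close to maximal entanglement. Here $N/\lambda_0=N^2-N/2$. With $K=N^2-r$, inequality (\ref{second}) becomes
\begin{equation*}
N^2-N\le r\left(r+\frac{N-3}2\right).
\end{equation*}
The right side is convex in $r$, and the inequality fails at both $r=0$ and $r=3N/4$. Hence $r>3N/4$, and
\begin{equation}
\label{gap}
\eta<Nq_0/p-N/4 .
\end{equation}

\section{\label{discussion}Discussion}

For two qubits, restricting Alice to one von Neumann measurement can cost almost half of the optimal success probability. For the channels that obey Eq.~(\ref{formula}), the only cost is the rounding of $Nq_0/p$ to an integer. It is less than the probability $p\le N^{-2}$ of a single outcome.

The proof of Theorem~\ref{exact} does not require the weights to be positive. It therefore applies to dense coding with a pure state of any Schmidt rank, for which $\lambda_0$ is the largest Schmidt probability. Sufficiently many copies of any such state carry exactly $\lfloor(N/\lambda_0)^k\rfloor$ messages with unitary encoding. If the nonzero weights are unequal, this follows as in Corollary~\ref{copies}. If they are equal, the usual shift and phase operators suffice. The bound of Ref.~\cite{Wu06} holds for general encodings, so non-unitary operations cannot increase this number.

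The constant in Eq.~(\ref{hyp}) is not optimized, and the theorem says nothing about small dimensions. Some condition on the spectrum is unavoidable, since Eq.~(\ref{gap}) shows that the formula can be wrong by an amount that grows with $N$. The exact value of $\eta$ remains open for channels with $N\lambda_0$ of order one, and for other spectra outside the hypotheses of Theorem~\ref{exact}.

In summary, the number of faithful outcomes is exactly $\lfloor Nq_0\,\mathrm{Tr}\,\rho_q^{-1}\rfloor$ for an explicit class of channels. This class includes sufficiently large tensor powers of every partially entangled channel, and the same formula holds for almost all channels as the dimension grows. For these channels the steps of the original protocol, with a matched measurement basis, come within one outcome of the best probability that any protocol can reach.

\end{document}
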